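\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{assumption}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Kar}{Kar}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
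\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}

\begin{document}

\title{Graded Higgs categories without fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a smooth differential bigraded algebra in non-positive degrees, $e$ an idempotent and $f\colon\Z\to\Z$ a non-decreasing function. Under a relative Serre duality and some finiteness conditions, Fan and Wu proved that the graded Higgs category $\ch_f^{\Z}(A,e)$ is Frobenius extriangulated. They identified its stable category and the Serre functor there, and exhibited a cluster-tilting subcategory.

We give a short self-contained proof of this theorem. It uses the standard truncation functors and the duality $\RHom_A(-,A)$. It needs no fundamental domain and no dualizing variety, and it does not invoke the Amiot--Guo--Keller theorem, which it reproves along the way.
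\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Amiot \cite{Am} and Guo \cite{Guo} showed that, for a connective Calabi--Yau dg algebra $\Gamma$ with finite-dimensional $H^0(\Gamma)$, the quotient $\per\Gamma/\pvd\Gamma$ is Calabi--Yau and has a cluster-tilting object. Iyama and Yang \cite{IY18,IY20} put this result in an axiomatic form. Its relative version is the theory of Higgs categories of Wu \cite{Wu23,Wu25} and Keller--Wu \cite{KW}, which Fan and Wu \cite{FW} have now extended to algebras with an Adams grading. These works study the quotient by lifting it to a fundamental domain in the perfect derived category.

In the graded relative case this route is long. The proof in \cite{FW} glues a relative $t$-structure, shows that a silting subcategory is a dualizing variety, and verifies the axioms of a relative Serre five-tuple. It then builds a further $t$-structure and compares two fundamental domains. For the stable category it appeals to the theorems of Iyama--Yang \cite{IY18,IY20} and Hanihara \cite{Han}. Our aim is to prove the theorem directly, including the parts that were quoted.

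\subsection{Main results}
Let $k$ be a field and $A=\bigoplus_{p,q\le0}A_p^q$ a differential bigraded (dbg) algebra, where $p$ is the Adams degree. Fix an idempotent $e\in A_0^0$ and a non-decreasing function $f\colon\Z\to\Z$. Write $B=A/^{\mathbf L}AeA$ for the derived quotient, and set
\[ M_p=A(-p)[f(p)],\quad P_p=eA(-p)[f(p)],\quad \cm_f=\add\{M_p\}_{p\in\Z},\quad \cp_f=\add\{P_p\}_{p\in\Z}. \]
Let $\pvd_e^{\Z}(A)$ consist of the dbg modules $N$ with finite-dimensional total cohomology and $Ne\simeq0$. The graded relative cluster category and the graded Higgs category of \cite{FW} are
\begin{align*}
\cc^{\Z}(A,e)&=\Kar\bigl(\per^{\Z}(A)/\pvd_e^{\Z}(A)\bigr),\\
\ch_f^{\Z}(A,e)&=\{X\in\cc^{\Z}(A,e)\mid \Hom(X,\cp_f[>0])=0=\Hom(\cp_f,X[>0])\}.
\end{align*}
We abbreviate $\cc^{\Z}(B,0)$ to $\cc^{\Z}(B)$.

\begin{assumption}\label{Ass}\leavevmode
\begin{itemize}
\item[(A0)] $A$ is graded homologically smooth and $\dim_kH^0(A)_0<\infty$.
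\item[(A1)] There are integers $a,d$ and a bigraded dg automorphism $\alpha$ with $\alpha(e)=e$ such that, for $\bS=(-)_\alpha(a)[d+1]$, we have bifunctorial isomorphisms
\[ D\Hom(N,Y)\cong\Hom(Y,\bS N)\qquad(N\in\pvd^{\Z}_e(A),\ Y\in\per^{\Z}(A)). \]
\item[(A2)] Either $\dim_kH^0(B)<\infty$, or $f$ is unbounded both above and below.
\item[(A3)] $\cp_f$ is functorially finite in $\cm_f$.
\end{itemize}
\end{assumption}

Condition (A3) is satisfied when $H^0(A)$ is graded left and right Noetherian (Lemma~\ref{lem:noeth}). Condition (A2) combines the alternative in \cite[Assumption~4.1(A2)]{FW} with condition~(D) of that paper. The following statement therefore contains both versions of \cite[Theorem~4.11]{FW}.

\begin{Thm}[Fan--Wu]\label{thm:main}
Suppose that Assumption~\ref{Ass} holds.
\begin{enumerate}
\item $\ch_f^{\Z}(A,e)$ is a Frobenius extriangulated category whose projective--injective objects form $\cp_f$. The functor $-\lten_AB$ induces a triangle equivalence
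\[ \ch_f^{\Z}(A,e)/[\cp_f]\xrightarrow{\sim}\cc^{\Z}(B), \]
and $(-)_{\bar\alpha}(a)[d]$ is a Serre functor of $\cc^{\Z}(B)$, where $\bar\alpha$ is the automorphism of $B$ induced by $\alpha$.
\item Suppose that $f(p)-f(p-a)=r$ for all $p\in\Z$ and that $n=d+r\ge1$. Then $\cm_f$ is an $n$-cluster-tilting subcategory of $\ch_f^{\Z}(A,e)$.
\end{enumerate}
\end{Thm}

The summary of this theorem in the introduction of \cite{FW} leaves out the requirement that $f$ be unbounded below. Example~\ref{ex:counter} shows that part~(1) is false without it. For part~(2) the omission is harmless, by Remark~\ref{rem:auto}.

The proof rests on two observations. First, the orthogonality that defines the Higgs category already forces the \emph{ordinary} truncation $\tau^{>0}X$ to be finite dimensional (Proposition~\ref{prop:trunc}). This statement and its image under $\RHom_A(-,A)$ give the projectives, the injectives and the cluster-tilting property. Second, the morphisms between two objects of the quotient can all be read off from one sufficiently deep truncation of the source (Proposition~\ref{prop:deep}). This gives Hom-finiteness, idempotent completeness and Serre duality. The stable category then embeds in $\cc^{\Z}(B)$ as a thick subcategory containing the generators, so no object ever has to be lifted.

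Several ingredients have earlier sources. The induction in Proposition~\ref{prop:trunc} adapts the finiteness arguments of \cite[Section~2.1]{Am} and \cite[Proposition~2.5]{KY}. Amiot computes morphisms in the quotient as a colimit over truncations \cite[Section~2.1]{Am}. Proposition~\ref{prop:deep} says that such a colimit stabilizes, with Wu's relative truncation \cite{Wu23} in place of the usual one. The Serre functor of the quotient is due to Amiot \cite[Section~1]{Am}, who constructs it differently. Corollary~\ref{cor:cells}(3) and Lemma~\ref{lem:compare} are forms of standard lemmas, for which see \cite[Lemma~3.4 and Section~5]{IY18}. Composing approximations with a truncation is the idea of \cite[Lemma~A.5]{FW}. Obtaining a second truncation from $\RHom_A(-,A)$ goes back at least to Orlov \cite{Or}, and Tomonaga \cite{To} uses this duality to construct fundamental domains. None of these results is assumed below.

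\subsection{Contents}
Section~\ref{sec:prelim} collects elementary facts on dbg modules and two symmetries of the hypotheses. Section~\ref{sec:trunc} treats truncations and morphisms in the quotient. In Section~\ref{sec:higgs} we prove Theorem~\ref{thm:main} and discuss condition (A2).

\subsection*{Notation and conventions}
Modules are right modules, and subcategories are full and closed under isomorphisms. The shifts are $V(m)_p^q=V_{p+m}^q$ and $V[m]_p^q=V_p^{q+m}$. We write $D$ for the graded $k$-dual, $\Kar$ for idempotent completion, and $\Loc\cq$ for the localizing subcategory generated by $\cq$. The class $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to W\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We put
\[ \cd=\cd^{\Z}(A),\qquad \ct=\per^{\Z}(A),\qquad \cn=\pvd_e^{\Z}(A),\qquad \cc=\ct/\cn, \]
and write $\cm,\cp,\ch$ for $\cm_f,\cp_f,\ch_f^{\Z}(A,e)$. An unadorned $\Hom$ is taken in $\cd$. Assumption~\ref{Ass} is in force until Section~\ref{subsec:A2}.

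\section{Preliminaries}\label{sec:prelim}

\subsection{The standard $t$-structure}
A dbg $A$-module is a dg module over the dg category with object set $\Z$ and morphism complexes $A_{j-p}$, so the usual theory \cite{Ke94} applies. In particular, $\ct$ is the thick closure of $\cm$, consists of compact objects and is idempotent complete. By smoothness, any $N\cong N\lten_AA$ lies in the thick closure of the Adams shifts of $N\otimes_kA$. Hence $\cn\subseteq\ct$.

For $X\in\cd$ we have
\[ \Hom(M_p,X[i])=H^{i-f(p)}(X)_p,\qquad \Hom(P_p,X[i])=H^{i-f(p)}(X)_p\,e. \]
As $A$ lives in non-positive degrees and $f$ is non-decreasing, this gives $\Hom(\cm,\cm[>0])=0$ and
\begin{equation}\label{eq:homMM}
\Hom(M_j,M_p)=\begin{cases}H^0(A)_{j-p}&\text{if }f(j)=f(p),\\0&\text{otherwise.}\end{cases}
\end{equation}
Like every silting set of compact generators \cite[Section~4]{AI}, $\cm$ defines a $t$-structure
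\[ \cd^{\le m}=\{X\mid\Hom(\cm,X[>m])=0\},\qquad \cd^{>m}=\{X\mid\Hom(\cm,X[\le m])=0\}. \]
The submodule $\tau^{\le m}X\subseteq X$ is obtained by truncating each complex $X_p$ in degree $m-f(p)$. The truncation functors preserve $\cn$. We write $\cn^{\le m}$, $\cn^{>m}$ and $\ct^{\le m}$ for the evident intersections. Each $X\in\ct$ satisfies
\begin{equation}\label{eq:bounds}
X\in\cd^{\le m}\quad\text{and}\quad\Hom(X,\cd^{\le-m})=0\qquad\text{for }m\gg0,
\end{equation}
because these properties hold for the $M_p$ and define a thick subcategory.

Finally, $\Hom(\cp,\cn)=0$ by the definition of $\cn$. Since $\bS\cn=\cn$, condition (A1) gives $\Hom(\cn,\cp)=0$ as well. Consequently
\begin{equation}\label{eq:frozen}
\Hom(P[i],X)=\Hom_{\cc}(P[i],X),\qquad \Hom(X,P[i])=\Hom_{\cc}(X,P[i])
\end{equation}
for all $P\in\cp$, $X\in\ct$ and $i\in\Z$.

\subsection{The derived quotient}
We use Drinfeld's model \cite{Dr}, namely $B=A\langle x\rangle/(ex=xe=x)$, with $x$ in bidegree $(0,-1)$ and $dx=e$. It lives in non-positive degrees, $H^0(B)$ is a quotient of $H^0(A)$, and $\alpha$ extends to $B$ by $\bar\alpha(x)=x$. Put $\pi=-\lten_AB$.

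The number of letters $x$ filters the bimodule $B/A$, with subquotients $Ae\otimes(eAe)^{\otimes j}\otimes eA[j+1]$ for $j\ge0$. Every $Y\in\cd$ therefore fits into a triangle
\begin{equation}\label{eq:loc}
Y'\longrightarrow Y\longrightarrow\pi Y\longrightarrow Y'[1]\qquad\text{with }Y'\in\Loc\cp,
\end{equation}
and $Y'=0$ if $Ye\simeq0$. On the other hand, $Ze\simeq0$ for every $B$-module $Z$, since $e=dx$. Thus restriction identifies $\cd^{\Z}(B)$ with $\{Y\in\cd\mid Ye\simeq0\}$, and $\pi$ is left adjoint to the inclusion. This identification respects truncations and takes $\pvd^{\Z}(B)$ to $\cn$.

\subsection{Cell resolutions}

\begin{Lem}\label{lem:cells}
Let $\cq$ be $\cm$ or $\cp$. Let $X\in\ct$, and let $Y\in\Loc\cq$ satisfy $\Hom(\cq,Y[>0])=0$.
\begin{enumerate}
\item Any morphism $X\to Y$ factors through $\cq*\cq[1]*\cdots*\cq[l]$ for some $l\ge0$.
\item If $\Hom(X,\cq[>0])=0$, then any morphism $X\to Y$ factors through $\cq$, and $\Hom(X,Y[1])=0$.
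\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $Q_p$ denote $M_p$ or $P_p$, according to the case. We build dbg modules $0=W^{-1}\subseteq W^0\subseteq\cdots$ with compatible maps to $Y$. Write $C^l$ for the cone of $W^l\to Y$. To pass from $W^{l-1}$ to $W^l$, attach one cell $Q_p[l]$ for each morphism $Q_p[l]\to C^{l-1}$. Since $\Hom(\cq,\cq[>0])=0$, induction gives $\Hom(\cq[j],C^l)=0$ for $j\le l$. The cone of $\bigcup_lW^l\to Y$ thus lies in $\Loc\cq$ and is right orthogonal to it, so it vanishes.

Each cell is attached to finitely many cells of lower level. Hence $\bigcup_lW^l$ is the directed union of its finite cell subcomplexes. As $X$ is perfect, $\Hom(X,-)$ commutes with this union.

(2) We have $\Hom(X,\cq[1]*\cdots*\cq[l])=0$, so the first claim follows from (1). Applying it to $Y[1]$ gives the second, because $\Hom(\cq,Y[1])=0$.
\end{proof}

\begin{Cor}\label{cor:cells}
Let $X,Y\in\ct$.
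\begin{enumerate}
\item If $X\in\ct^{\le0}$, then $X$ has a right $\cm$-approximation.
\item If $X\in\ct^{\le0}$ and $\Hom(X,\cm[>0])=0$, then $X\in\cm$.
\item If $\Hom(X,\cp[>0])=0=\Hom(\cp,Y[>0])$, then $\pi$ induces an isomorphism
\[ \Hom(X,Y)/[\cp]\xrightarrow{\sim}\Hom(\pi X,\pi Y). \]
\end{enumerate}
\end{Cor}

\begin{proof}
For (1) and (2), apply Lemma~\ref{lem:cells} to $\id_X$ with $\cq=\cm$. In case (1), $X$ is a retract of an object $W$ in a triangle $M\to W\to W'\to M[1]$ with $M\in\cm$ and $\Hom(\cm,W')=0$. The composite $M\to W\to X$ is then a right approximation. In case (2), $X$ is a retract of an object of $\cm$.

For (3), the object $Y'$ of \eqref{eq:loc} satisfies $\Hom(\cp,Y'[i])\cong\Hom(\cp,Y[i])=0$ for $i>0$. By Lemma~\ref{lem:cells}(2), the map $\Hom(X,Y)\to\Hom(X,\pi Y)=\Hom(\pi X,\pi Y)$ is surjective and its kernel lies in $[\cp]$. The reverse inclusion holds since $\pi\cp=0$.
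\end{proof}

\subsection{Symmetries of the hypotheses}

\begin{Lem}\label{lem:B}
The triple $(B,0,f)$ satisfies Assumption~\ref{Ass}, with $\bS=(-)_{\bar\alpha}(a)[d+1]$.
\end{Lem}

\begin{proof}
The algebra $B$ is smooth because $B\cong B\lten_AA\lten_AB$. Only (A1) needs an argument. For $N\in\cn$, let $t_N\in D\Hom(N,\bS N)$ correspond to $\id_{\bS N}$. The bifunctorial map
\[ \Hom(Y,\bS N)\longrightarrow D\Hom(N,Y),\qquad h\longmapsto t_N(h\circ-), \]
is defined for all $Y\in\cd$ and is bijective for $Y\in\ct$. Both sides are cohomological in $Y$ and send sums to products, as $N$ is compact. So it is bijective for all $Y\in\cd$, and in particular for $Y\in\per^{\Z}(B)$.
\end{proof}

\begin{Lem}\label{lem:dual}
Put $f^\vee(p)=-f(-p)$. The duality $(-)^\vee=\RHom_A^{\Z}(-,A)$ between $\ct$ and $\per^{\Z}(A^{\op})$ carries $\cm$, $\cp$ and $\cn$ onto the corresponding subcategories for $(A^{\op},e,f^\vee)$.
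\end{Lem}

\begin{proof}
This is clear for $\cm$ and $\cp$. For $N\in\cn$, take $Y=A(p)[q]$ and $Y=eA(p)[q]$ in (A1). This shows that $N^\vee$ has finite-dimensional total cohomology and that $eN^\vee\simeq0$.

Conversely, let $L\in\pvd_e^{\Z}(A^{\op})$. Then $L$ is perfect and $DL\in\cn$. Naturally in $Y\in\ct$, we have
\[ \Hom(L^\vee,Y)\cong H^0(Y\lten_AL)_0\cong D\Hom(Y,DL)\cong\Hom(\bS^{-1}DL,Y). \]
Hence $L^\vee\cong\bS^{-1}DL$ lies in $\cn$.
\end{proof}

Conditions (A0), (A2) and (A3) pass to $(A^{\op},e,f^\vee)$. The duality in (A1) passes too, with $\bS^{-1}$ in the role of $\bS$, since $D\Hom(Y,N)\cong\Hom(\bS^{-1}N,Y)$. Below, ``dually'' means that an argument is applied to this triple and carried back by $(-)^\vee$.

For completeness we reproduce the argument of \cite[Lemma~4.2]{FW} for the Noetherian case.

\begin{Lem}\label{lem:noeth}
If $R=H^0(A)$ is graded left and right Noetherian, then \textup{(A3)} holds.
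\end{Lem}

\begin{proof}
Choose finitely many elements $x_s\in R_{d_s}e$ that generate the right ideal $ReR$. By \eqref{eq:homMM}, a nonzero morphism $P_j\to M_p$ is an element of $R_{j-p}e$, where $f(j)=f(p)$. Write it as $\sum_s x_sy_s$ with $y_s\in eR_{j-p-d_s}e$. If $y_s\ne0$, then $j\le p+d_s\le p$ and so $f(p+d_s)=f(p)$. Hence the maps $x_s\colon P_{p+d_s}\to M_p$ with $f(p+d_s)=f(p)$ form a right $\cp$-approximation. Left approximations are obtained in the same way over $A^{\op}$.
\end{proof}

\section{Truncations in $\per^{\Z}A$}\label{sec:trunc}

\subsection{Finite-dimensional truncations}

\begin{Prop}\label{prop:trunc}
The category $\ct$ is Hom-finite. If $X\in\ct$ and $\Hom(\cp,X[>m])=0$, then $\tau^{>m}X\in\cn$, and hence $\tau^{\le m}X\in\ct$.
\end{Prop}

\begin{proof}
By Corollary~\ref{cor:cells}(3) and formula \eqref{eq:homMM} for $B$, we have
\begin{equation}\label{eq:F}
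\bigoplus_{j\in\Z}\Hom(M_j,M_p)/[\cp]\cong\bigoplus_{j\,:\,f(j)=f(p)}H^0(B)_{j-p}.
\end{equation}
We first prove the second assertion, supposing that this space is finite dimensional for every $p$. By \eqref{eq:bounds}, $X\in\cd^{\le t}$ for some $t\ge m$. We use induction on $t$, the case $t=m$ being trivial.

Let $t>m$, and choose a right $\cm$-approximation $M\to X[t]$ by Corollary~\ref{cor:cells}(1). The total cohomology of $\tau^{>t-1}X$ is $\bigoplus_j\Hom(M_j,X[t])$. Since $\Hom(\cp,X[t])=0$, it is killed by $e$ and is a quotient of the finite-dimensional space $\bigoplus_j\Hom(M_j,M)/[\cp]$. Thus $\tau^{>t-1}X\in\cn$. So $\tau^{\le t-1}X$ is perfect, and the induction hypothesis applies to it. This gives $\tau^{>m}X\in\cn$.

For the triple $(A,0,\id_{\Z})$, the space \eqref{eq:F} is $H^0(A)_0$. Taking $X=A$ in what we have just proved shows that $\bigoplus_{p+q>m}H^q(A)_p$ is finite dimensional for every $m$. Hence $\ct$ is Hom-finite and each $H^0(B)_p$ is finite dimensional.

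For the given triple, (A2) says that $H^0(B)$ is finite dimensional or that all fibres of $f$ are finite. In both cases \eqref{eq:F} is finite dimensional, which completes the proof.
\end{proof}

\begin{Cor}\label{cor:approx}
Let $X\in\ct$.
\begin{enumerate}
\item If $\Hom(\cp,X[>0])=0$, then $X$ has a right $\cm$-approximation and a right $\cp$-approximation in $\ct$.
\item If $\Hom(X,\cp[>0])=0$, then $X$ has a left $\cm$-approximation and a left $\cp$-approximation in $\ct$. Moreover, there is a triangle $L\to X\to X'\to L[1]$ in $\ct$ with
\[ L\in\cn,\qquad\Hom(L,\cm[\le0])=0,\qquad\Hom(X',\cm[>0])=0. \]
\end{enumerate}
\end{Cor}

\begin{proof}
(1) By Proposition~\ref{prop:trunc} and Corollary~\ref{cor:cells}(1), $\tau^{\le0}X$ has a right $\cm$-approximation $M\to\tau^{\le0}X$. The composite $M\to X$ is a right $\cm$-approximation of $X$. Compose it with a right $\cp$-approximation of $M$, which exists by (A3).

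(2) The approximations are obtained dually. The triangle is the dual of $\tau^{\le0}(X^\vee)\to X^\vee\to\tau^{>0}(X^\vee)$, and $L\in\cn$ by Proposition~\ref{prop:trunc} and Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Morphisms in the quotient}

\begin{Lem}\label{lem:compare}
Let $X,Y\in\ct$ satisfy $\Hom(X,\cn^{>m})=0=\Hom(\cn^{\le m+1},Y)$. Then the map $\Hom(X,Y)\to\Hom_{\cc}(X,Y)$ is bijective.
\end{Lem}

\begin{proof}
Every morphism $X\to N$ with $N\in\cn$ factors through $\tau^{\le m}N$. So a morphism $X\to Y$ that factors through $\cn$ is zero, which proves injectivity.

Now consider a fraction $gs^{-1}$, given by $g\colon Z\to Y$ and a triangle $Z\xrightarrow{s}X\to N\to Z[1]$ with $N\in\cn$. The fibre of $X\to\tau^{\le m}N$ maps to $X$ through $s$. Replacing $Z$ by this fibre, we may assume $N\in\cn^{\le m}$. Then $\Hom(N[-1],Y)=0$, so $g$ factors through $s$.
\end{proof}

Let $X\in\ct$ and $m\in\Z$. By Proposition~\ref{prop:trunc} for $(B,0,f)$, the object $\tau^{>m}\pi X$ lies in $\cn$. We define $\sigma_mX\in\ct$ by a triangle
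\begin{equation}\label{eq:sigma}
\sigma_mX\longrightarrow X\longrightarrow\tau^{>m}\pi X\longrightarrow(\sigma_mX)[1].
\end{equation}
Then $\sigma_mX\to X$ is invertible in $\cc$, and $\pi\sigma_mX\cong\tau^{\le m}\pi X$. For $e=0$ we simply have $\sigma_m=\tau^{\le m}$.

\begin{Prop}\label{prop:deep}
For $X,Y\in\ct$ and all $m\ll0$, the map $\Hom(\sigma_mX,Y)\to\Hom_{\cc}(X,Y)$ is bijective. The category $\cc$ is Hom-finite and idempotent complete, so that $\cc^{\Z}(A,e)=\cc$.
\end{Prop}

\begin{proof}
For $N\in\cn^{>m}$, adjunction gives $\Hom(\sigma_mX,N)=\Hom(\tau^{\le m}\pi X,N)=0$. For $N\in\cn^{\le m+1}$, we have $D\Hom(N,Y)\cong\Hom(\bS^{-1}Y,N)$. By \eqref{eq:bounds}, this vanishes for all such $N$ once $m\ll0$. Lemma~\ref{lem:compare} now gives the bijection, and Hom-finiteness follows from that of $\ct$.

Both $\tau^{>m}\pi X$ and its shift by $[-1]$ lie in $\cn^{>m}$. So \eqref{eq:sigma} yields $\End(\sigma_mX)\cong\Hom(\sigma_mX,X)$. For $m\ll0$, the quotient functor therefore induces an isomorphism of algebras $\End(\sigma_mX)\cong\End_{\cc}(\sigma_mX)$. As idempotents split in $\ct$, they split in $\cc$.
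\end{proof}

\begin{Prop}\label{prop:serre}
If $e=0$, then $\bS[-1]$ is a Serre functor of $\cc$.
\end{Prop}

\begin{proof}
Let $X,Y\in\ct$ and $l,m\in\Z$, and put $Y'=\tau^{\le m}Y$. The quotient functor, the truncation triangle of $X$ and (A1) give maps
\begin{align*}
\Hom_{\cc}(X,Y)&\xleftarrow{\ u_1\ }\Hom(\tau^{\le l}X,Y')\xrightarrow{\ u_2\ }\Hom((\tau^{>l}X)[-1],Y')\\
&\xrightarrow{\ \sim\ }D\Hom(Y',\bS(\tau^{>l}X)[-1])\\
&\xrightarrow{\ u_3\ }D\Hom(Y',\bS X[-1])\xleftarrow{\ u_4\ }D\Hom_{\cc}(Y,\bS X[-1]).
\end{align*}
First take $m\ll0$. Then $u_4$ is bijective by Proposition~\ref{prop:deep}. Also $\Hom(X,Y')=0=\Hom(X,Y'[1])$ by \eqref{eq:bounds}, so $u_2$ is bijective for every $l$.

With $m$ fixed, take $l\ll0$. Then $u_1$ is bijective by Proposition~\ref{prop:deep}. Also $\Hom(\bS^{-1}Y',\cd^{\le l+1})=0$ by \eqref{eq:bounds}, so $u_3$ is bijective.

All these maps commute with the transition maps for changing $l$ or $m$. The resulting isomorphism $\Hom_{\cc}(X,Y)\cong D\Hom_{\cc}(Y,\bS X[-1])$ is thus independent of the choice of $l\ll m\ll0$. For fixed $l$ and $m$ the maps are natural in $X,Y\in\ct$, and one choice of $l,m$ serves any finite set of objects. Hence the isomorphism is natural for morphisms of $\ct$, and therefore for morphisms of $\cc$.
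\end{proof}

\section{Cluster-tilting in the graded Higgs category}\label{sec:higgs}

By Proposition~\ref{prop:deep}, every object of $\ch$ is an object of $\ct$. By \eqref{eq:frozen}, the conditions defining $\ch$ can be tested in $\ct$. In particular, $\cm\subseteq\ch$.

We use two general facts from \cite[Sections~2 and~7]{NP}. An extension-closed subcategory of a triangulated category is extriangulated, with $\mathbb E(X,Y)=\Hom(X,Y[1])$ and with conflations given by the triangles. The stable category of a Frobenius extriangulated category is triangulated, with the cosyzygy $\Sigma$ as suspension and with triangles induced by the conflations.

\subsection{The Frobenius structure and the stable category}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
\emph{Step 1: $\ch$ is Frobenius.}
The subcategory $\ch\subseteq\cc$ is closed under extensions and direct summands. By its definition, the objects of $\cp$ are projective and injective in it. Let $X\in\ch$. By Corollary~\ref{cor:approx}(1) and \eqref{eq:frozen}, there is a triangle $K\to P\to X\to K[1]$ in $\cc$ in which $P\to X$ is a right $\cp$-approximation. The approximation property gives $\Hom(\cp,K[1])=0$. The other vanishings needed for $K\in\ch$ follow from those for $P$ and $X$ by the long exact sequences. So $\ch$ has enough projectives.

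Any projective object is then a summand of an object of $\cp$. It lies in $\cp$, because $\cp$ is idempotent complete and embeds fully in $\cc$. The statements for injectives are dual.

\emph{Step 2: the functor.}
The functor $\pi$ kills $\cp$ and identifies $\cn$ with $\pvd^{\Z}(B)$. It therefore induces a functor $\bar\pi\colon\ch/[\cp]\to\cc^{\Z}(B)$. For a conflation $X\to P\to\Sigma X$ with $P\in\cp$, the connecting map gives a natural isomorphism $\pi\Sigma X\cong(\pi X)[1]$. As $\pi$ takes conflations to triangles, $\bar\pi$ is a triangle functor.

\emph{Step 3: $\bar\pi$ is fully faithful.}
Let $X,Y\in\ch$, and replace $X$ by $\sigma_mX$ with $m\ll0$. Proposition~\ref{prop:deep}, for $(A,e,f)$ and for $(B,0,f)$, gives
\[ \Hom_{\cc}(X,Y)=\Hom(X,Y),\qquad\Hom_{\cc^{\Z}(B)}(\pi X,\pi Y)=\Hom(\pi X,\pi Y). \]
The first equality respects the ideal $[\cp]$ by \eqref{eq:frozen}. The claim is now Corollary~\ref{cor:cells}(3).

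\emph{Step 4: $\bar\pi$ is dense.}
The category $\ch$ is Hom-finite and idempotent complete. Idempotents lift along surjections of finite-dimensional algebras, so $\ch/[\cp]$ is idempotent complete too. The essential image of $\bar\pi$ is therefore a thick subcategory. It contains the generators $\pi M_p=B(-p)[f(p)]$, so it is all of $\cc^{\Z}(B)$.

The Serre functor is given by Lemma~\ref{lem:B} and Proposition~\ref{prop:serre}.
\end{proof}

\subsection{The cluster-tilting subcategory}
For $X,Y\in\ch$ and $i\ge1$, dimension shifting identifies $\mathbb E^i(X,Y)=\mathbb E(X,\Sigma^{i-1}Y)$ with $\Hom_{\cc}(X,Y[i])$. So we must show that $\cm$ is functorially finite in $\ch$ and that
\begin{align*}
\cm&=\{X\in\ch\mid\Hom_{\cc}(X,\cm[i])=0\text{ for }0<i<n\}\\
&=\{X\in\ch\mid\Hom_{\cc}(\cm,X[i])=0\text{ for }0<i<n\}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
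The hypothesis on $f$ gives $\bS M_p\cong M_{p-a}[n+1]$, so that $\bS\cm=\cm[n+1]$. This is a self-dual condition, and it is the only additional property of $\bS$ that we use. It therefore suffices to prove covariant finiteness and the first equality.

By (A1), an object $N\in\cn$ satisfies $\Hom(N,\cm[i])=0$ exactly when $\Hom(\cm,N[n+1-i])=0$. Hence
\begin{equation}\label{eq:amplitude}
N\in\cn^{\le1}\iff\Hom(N,\cm[<n])=0.
\end{equation}
Lemma~\ref{lem:compare} with $m=0$ now gives
\begin{equation}\label{eq:window}
\Hom(X,M[i])=\Hom_{\cc}(X,M[i])\qquad(X\in\ct^{\le0},\ M\in\cm,\ i<n).
\end{equation}
In particular, $\Hom_{\cc}(\cm,\cm[i])=0$ for $0<i<n$.

Let $X\in\ch$. By Proposition~\ref{prop:trunc}, we may replace $X$ by $\tau^{\le0}X$ and assume $X\in\ct^{\le0}$. By Corollary~\ref{cor:approx}(2), $X$ has a left $\cm$-approximation in $\ct$. By \eqref{eq:window} with $i=0$, it is also one in $\cc$.

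Suppose in addition that $\Hom_{\cc}(X,\cm[i])=0$ for $0<i<n$, and take the triangle $L\to X\to X'\to L[1]$ of Corollary~\ref{cor:approx}(2). For $M\in\cm$ and $0<i<n$, consider the exact sequence
\[ \Hom(X,M[i])\longrightarrow\Hom(L,M[i])\longrightarrow\Hom(X',M[i+1]). \]
Its first term vanishes by \eqref{eq:window}, and its last term vanishes by the choice of $X'$. Since also $\Hom(L,\cm[\le0])=0$, we get $L\in\cn^{\le1}$ from \eqref{eq:amplitude}. Thus $X'$, being an extension of $L[1]$ by $X$, lies in $\ct^{\le0}$. Corollary~\ref{cor:cells}(2) gives $X'\in\cm$, and $X\cong X'$ in $\cc$.
\end{proof}

\subsection{The condition on $f$}\label{subsec:A2}
In \cite[Theorem~1.2]{FW}, condition (A2) appears in the weaker form
\begin{equation}\label{eq:weak}
\dim_kH^0(B)<\infty\quad\text{or}\quad f\text{ is unbounded above}.
\end{equation}
We determine what remains true under (A0), (A1), (A3) and \eqref{eq:weak}. Nothing in this subsection is used above.

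\begin{Ex}\label{ex:counter}
Part (1) of the theorem can fail. Take the quiver with vertices $1,2$, a loop $u=e_1ue_1$ of bidegree $(-1,0)$ and an arrow $v=e_1ve_2$ of bidegree $(0,-1)$. Let $A$ be its $5$-Calabi--Yau completion. It is obtained by adjoining reverse arrows $u^*,v^*$ and loops $t_1,t_2$, of bidegrees $(0,-3)$, $(-1,-2)$ and $(-1,-4)$ respectively. The only nonzero differentials of generators are given by $d(t_1+t_2)=[u,u^*]+[v,v^*]$.

By \cite[Theorems~4.8 and~6.3]{Ke11}, $A$ is smooth and bimodule $5$-Calabi--Yau. Keeping track of Adams degrees, \cite[Lemma~4.1]{Ke08} then gives (A1) with $\bS=(1)[5]$. We have $H^0(A)=k[u]\times k$ and $H^{-1}(A)=k[u]v$. So (A0) and (A3) hold for $e=e_2$ and $f(p)=\max(p,0)$, and so does \eqref{eq:weak}.

Put $X=e_1A[-1]$. Since $e_1A\in\cm$ and $e_1H^0(A)e_2=0$, the object $X$ lies in $\ch$. For every $j\le0$ we have $\Hom(P_j,X)=k\,u^{-j}v\ne0$. But $\Hom(P_j,P_p)=0$ for $j\ne p$, because $e_2H^0(A)e_2=k$. By \eqref{eq:frozen}, which does not depend on (A2), $X$ has no right $\cp$-approximation in $\ch$. There is therefore no deflation $P\to X$ with $P\in\cp$.
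\end{Ex}

\begin{Rem}\label{rem:auto}
Part (2) remains true, because its hypothesis and \eqref{eq:weak} together imply (A2). If $r\ne0$, then $f$ is unbounded in both directions. If $r=0$ and $a\ne0$, then $f$ is constant, and \eqref{eq:weak} gives $\dim_kH^0(B)<\infty$.

Finally, let $a=0$. The triple $(B,0,\id_{\Z})$ satisfies Assumption~\ref{Ass}, by the proof of Lemma~\ref{lem:B}. Form $N=\tau^{>m}B$ for this triple; it has finite-dimensional cohomology by Proposition~\ref{prop:trunc}. Let $N'\subseteq N$ be the part of negative Adams degree and put $N''=N/N'$. Then $N'\in\Loc\{B(-p)\mid p<0\}$, while $\bS N''$ lives in Adams degree $0$. Hence
\[ D\Hom(N'',N'[1])\cong\Hom(N'[1],\bS N'')=0, \]
and $N'$ is a direct summand of $N$. The composite $B\to N\to N'$ is surjective on cohomology. It is also zero, since $H^0(N')_0=0$. So $N'\simeq0$ for every $m$, and $H^0(B)=H^0(B)_0$ is finite dimensional.
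\end{Rem}

\begin{thebibliography}{99}

\bibitem{AI} Takuma Aihara and Osamu Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem{Am} Claire Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier (Grenoble) 59 (2009), 2525--2590.

\bibitem{Dr} Vladimir Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem{FW} Li Fan and Yilin Wu, \emph{Graded Higgs categories}, arXiv:2611.41480.

\bibitem{Guo} Lingyan Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra 215 (2011), 2055--2071.

\bibitem{Han} Norihiro Hanihara, \emph{Cluster categories of formal DG algebras and singularity categories}, Forum Math. Sigma 10 (2022), e35.

\bibitem{IY18} Osamu Iyama and Dong Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

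\bibitem{IY20} Osamu Iyama and Dong Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J. Math. 142 (2020), 1641--1659.

\bibitem{KY} Martin Kalck and Dong Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

\bibitem{Ke94} Bernhard Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{Ke08} Bernhard Keller, \emph{Calabi--Yau triangulated categories}, Trends in representation theory of algebras and related topics, Eur. Math. Soc., Z\"urich, 2008, 467--489.

\bibitem{Ke11} Bernhard Keller, \emph{Deformed Calabi--Yau completions}, with an appendix by Michel Van den Bergh, J. Reine Angew. Math. 654 (2011), 125--180; see also the erratum on the author's web page.

\bibitem{KW} Bernhard Keller and Yilin Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, with an appendix by Chris Fraser and Bernhard Keller, arXiv:2307.12279.

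\bibitem{NP} Hiroyuki Nakaoka and Yann Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem{Or} Dmitri Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem{To} Ryu Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem{Wu23} Yilin Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023), Paper No.~109040.

\bibitem{Wu25} Yilin Wu, \emph{Silting reduction, relative AGK's construction and Higgs construction}, arXiv:2510.00470.

\end{thebibliography}

\end{document}
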